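\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\Vv}{\boldsymbol{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Symmetric matrices with integer eigenvalues]{Symmetric matrices with integer eigenvalues, averages of singular series and staircase multiplicities}
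\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11C20, 11D45, 11E12, 15B36}
\keywords{Integer spectrum, symmetric matrix, singular series, mass formula, $p$-adic integral, partition}

\begin{abstract}
We determine, up to a power of $\log H$, the number of symmetric $n\times n$ integer matrices of height at most $H$ whose eigenvalues are all integers. The exponent of $H$ is an explicit number $a_n=n^2/4-(\sqrt2/3)n^{3/2}+O(n)$, which agrees with the naive prediction only for $n\leq 4$. We also show that almost all such matrices have about $\sqrt{2n}$ distinct eigenvalues, with multiplicities forming a staircase.
\end{abstract}

\maketitle

\section{Introduction}

An integer matrix chosen at random almost never has integer eigenvalues, and one would like to know how rare the exceptions are. Hetzel, Liew and Morrison~\cite{hlm} asked for the probability that a matrix of fixed size and large height is diagonalizable over $\Qq$. Martin and Wong showed that it tends to zero~\cite{mw1} and found its asymptotic behavior in size $2$~\cite{mw2}. Uniform bounds for the number of matrices with a given characteristic polynomial have since been obtained by Habegger, Ostafe and Shparlinski~\cite{hos} and by Browning, Gundlach and Sawin~\cite{bgs}. This paper treats the question for \emph{symmetric} matrices, a class which is listed among the open directions in~\cite{hos}.

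For $n\geq 3$ and $H\geq 2$, let $N_n(H)$ be the number of symmetric $n\times n$ matrices with entries in $\Zz\cap[-H,H]$ whose eigenvalues are all integers. These are exactly the ones which are diagonalizable over $\Qq$.

Such matrices have mostly been studied through constructions. Beukers, van Luijk and Vidunas~\cite{blv} consider size $3$ with zero diagonal, and Cao and Koyuncu~\cite{ck} consider rank at most $3$. In the opposite regime of adjacency matrices of growing size, upper bounds for their number are due to Ahmadi, Alon, Blake and Shparlinski~\cite{aabs} and to Costello and Williams~\cite{cw}. For fixed $n$, the best upper bound we know of uses a single integer eigenvalue: the count of singular symmetric matrices by Eskin and Katznelson~\cite{ek} gives
$$
N_n(H)\ll H^{n(n-1)/2+1+\eps}.
$$

There is an obvious guess for the truth. There are about $H^{n(n+1)/2}$ symmetric matrices of height at most $H$, and about as many candidates for the characteristic polynomial. Roughly $H^n$ of the candidates split over $\Zz$, which suggests the exponent $n$. Our first result gives the correct exponent.

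\begin{theorem}\label{th-main}
Let $n\geq 3$, let $h\geq 2$ be the integer such that
$$
\binom h2+2\leq n<\binom{h+1}2+2,
$$
and let
\begin{equation}\label{eq-an}
a_n=\frac12\Bigl\{\binom n2-(h-1)n+\binom{h+1}3\Bigr\}+h+\frac12 .
\end{equation}
There exists $C>0$, depending only on $n$, such that
$$
H^{a_n}(\log H)^{-C}\ll N_n(H)\ll H^{a_n}(\log H)^{C}
$$
for $H\geq 2$.
\end{theorem}

For $n=3,4,\ldots,10$, the values of $a_n$ are
$$
3,\quad 4,\quad \tfrac{11}2,\quad 7,\quad 9,\quad \tfrac{23}2,\quad 14,\quad 17,
$$
and in general $a_n=n^2/4-(\sqrt2/3)n^{3/2}+O(n)$. So the guess fails from $n=5$ on. We do not determine the exact power of $\log H$.

The shape of~(\ref{eq-an}) is explained by the multiplicities of the eigenvalues. Let $\pi=(n_1\geq\cdots\geq n_r)$ be a partition of $n$, and let $N_\pi(H)$ count those matrices in $N_n(H)$ which have $r$ distinct eigenvalues with multiplicities $n_1,\ldots,n_r$. Put
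$$
\nu_j=|\{i\mid n_i\geq j\}|,
$$
so that $\nu_1=r$. We call $\pi$ a \emph{staircase} if
\begin{equation}\label{eq-stair}
\begin{gathered}
\nu_1\in\{h+1,h+2\},\qquad \nu_j=0\ \text{ for } j>h,\\
\nu_j\in\{h-j,h-j+1\}\ \text{ for } 2\leq j\leq h.
\end{gathered}
\end{equation}
Every sequence satisfying~(\ref{eq-stair}) is non-increasing, and their sums take all values from $\binom h2+2$ to $\binom{h+1}2+2$. Hence $n$ has at least one staircase partition.

\begin{theorem}\label{th-stair}
Let $\pi$ be a partition of $n\geq 3$. If $\pi$ is a staircase, then
$$
H^{a_n}(\log H)^{-C}\ll N_\pi(H)\ll H^{a_n}(\log H)^{C}.
$$
Otherwise $N_\pi(H)\ll H^{a_n-1/4+\eps}$ for any $\eps>0$.
\end{theorem}

Theorem~\ref{th-main} follows by summing over $\pi$. We also see that almost all symmetric integer matrices with integer spectrum have $h+1$ or $h+2$ distinct eigenvalues. For $n\geq5$, almost all of them have a repeated eigenvalue.

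The proof starts from Siegel's mass formula, which expresses a weighted count of matrices with eigenvalues $\lambda_1,\ldots,\lambda_r$ in terms of Euler products. As with the singular series of prime tuples, averaged by Gallagher~\cite{gallagher}, the size of the $p$-factor is governed by the coincidences among the $\lambda_i$ at $p$. The difficulty is that a multiple coincidence can make this factor much larger than the inverse of its probability. We therefore need a bound which holds for all patterns of coincidences, uniformly in $p$. We get it by using as coordinates the characteristic polynomials of the principal minors. Over $\Rr$, the Jacobian of these coordinates is classical: it is the iterated Dixon--Anderson density (see~\cite{fw} and~\cite{neretin}). Anderson's integral was carried over to local fields by Fu and Zhu~\cite{fz}.

\medskip
Section~\ref{sec-local} contains the $p$-adic estimate, and Section~\ref{sec-series} applies it to matrices with a given spectrum. The upper bounds in Theorem~\ref{th-stair} are proved in Section~\ref{sec-average}, and the lower bound in Section~\ref{sec-lower}.

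\medskip
\textbf{Notation.} Implied constants depend only on $n$, and on $\eps$ when it appears. In particular they never depend on the prime $p$. The letter $C$ denotes a positive constant depending only on $n$, which may change from line to line. We write $[r]=\{1,\ldots,r\}$ and $x^+=\max(x,0)$. We put $\binom x2=x(x-1)/2$ for every $x\in\Zz$, so that $\binom{x}{2}=\binom{1-x}2\geq0$. The functions $\tau$ and $\omega$ count divisors and prime divisors. The valuation $v_p$ and the absolute value $|\cdot|_p$ are extended to $\overline{\Qq}_p$. A star on a sum over tuples means that their entries are distinct. Finally, we put
$$
D(\pi)=\frac12\sum_{i<k}n_k(n_i-1).
$$

\section{A local estimate}\label{sec-local}

Since $N_{(n)}(H)\ll H$, we fix from now on a partition $\pi$ of $n$ with $r\geq2$ parts. Let $\la=(\lambda_1,\ldots,\lambda_r)$ be a tuple of distinct integers, and put
$$
\Delta=\prod_{i<k}|\lambda_i-\lambda_k|.
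$$
For $S\subset[r]$ with $|S|\geq2$, we define an integer $q_S\geq1$ as follows: $v_p(q_S)$ is the number of integers $t\geq1$ such that $S$ is an equivalence class for the relation $\lambda_i\equiv\lambda_k\pmod{p^t}$. Thus
\begin{equation}\label{eq-qs}
|\lambda_i-\lambda_k|=\prod_{S\ni i,k}q_S\qquad(i\neq k).
\end{equation}
Sums and products over $S$ always run over subsets with at least two elements.

For any $S\subset[r]$ and $j\geq 1$, let
$$
m_j(S)=|\{i\in S\mid n_i=j\}|,\qquad \nu_j(S)=|\{i\in S\mid n_i\geq j\}|.
$$
For a finitely supported sequence $c=(c_j)_{j\geq1}$ of non-negative integers, we set $c_0=0$ and
$$
Q_S(c)=\frac12\sum_{j\geq1}(m_j(S)-1)c_j-\frac14\sum_{j\geq1}(c_j-c_{j-1})^2 .
$$
The cost of a coincidence among the eigenvalues indexed by $S$ will be
$$
E(S)=\sup_c Q_S(c)\geq0 .
$$
All our bounds for it come from the following lemma.

\begin{lemma}\label{lm-dual}
Let $(y_j)_{j\geq1}$ be a finitely supported sequence of integers with $y_j-y_{j+1}\leq1$ for all $j$. Then
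$$
E(S)\leq\frac12\sum_{j\geq1}\binom{\nu_j(S)-y_j}{2}.
$$
In particular $E(S)$ is finite, and $E(S)=0$ if $|S|=2$.
\end{lemma}

\begin{proof}
Put $x_j=c_j-c_{j-1}$, so that $\sum x_j=0$. Summation by parts gives
$$
\sum m_j(S)c_j=\sum\nu_j(S)x_j,\qquad \sum c_j\geq\sum(y_j-y_{j+1})c_j=\sum y_jx_j .
$$
Hence
$$
2Q_S(c)\leq\sum_j\Bigl\{(\nu_j(S)-y_j)x_j-\frac{x_j(x_j+1)}2\Bigr\}.
$$
For integers $u$ and $x$ we have $ux-x(x+1)/2=\binom u2-\binom{u-x}2\leq\binom u2$, and the bound follows. If $S=\{i,k\}$ with $i<k$, take $y_j=1$ for $j\leq n_i$ and $y_j=0$ otherwise. Then $\nu_j(S)-y_j\in\{0,1\}$ for all $j$.
\end{proof}

We can now state the main local result.

\begin{proposition}\label{pr-integral}
Let $e_1,\ldots,e_{n-1}$ be integers between $1$ and $n$, and let
$$
\mathcal I_p(\la)=\int\prod_{i=1}^r|f_{n_i}(\lambda_i)|_p^{-1/2}\prod_{j=1}^{n-2}|\res(f_j,f_{j+1})|_p^{-1/2}\,df_1\cdots df_{n-1},
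$$
where $f_j$ runs over the monic polynomials of degree $e_j$ in $\Zz_p[z]$, with the Haar probability measure on the coefficients. For every prime $p$, we have
$$
\mathcal I_p(\la)\ll(1+v_p(\Delta))^{C}\prod_S|q_S|_p^{-E(S)}.
$$
\end{proposition}

\begin{proof}
Outside a null set, the roots of all the $f_j$ are distinct from each other and from the $\lambda_i$. We first pass from coefficients to roots. A separable $f_j$ is the characteristic polynomial of an integral element $\xi_j$ of an \'etale $\Qq_p$-algebra $F_j$ of degree $e_j$. The number of such algebras is $O(1)$, since they are tame for $p>n$, so we may fix them.

We give $F_j$ the Haar measure for which a lattice with basis $(\beta_a)$ has measure $|\det(\sigma\beta_a)|_p$, where $\sigma$ runs over the homomorphisms $F_j\to\overline{\Qq}_p$. The Jacobian of $\xi_j\mapsto f_j$ is then $\prod|\theta-\theta'|_p$, over unordered pairs of roots of $f_j$. Let $\mathcal F$ be the integrand multiplied by these Jacobians. It suffices to bound the integral of $\mathcal F$ over integral $\xi_1,\ldots,\xi_{n-1}$.

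For real $t>0$, a \emph{disc of depth $t$} is a class of integers of $\overline{\Qq}_p$ for the relation $v_p(x-y)\geq t$. For a disc $B$, let $S_B=\{i\mid\lambda_i\in B\}$. Let $c_j=c_j(B)$ be the number of roots of $f_j$ in $B$, with $c_j=0$ for $j\geq n$. Since $v_p(x-y)$ is the length of the set of depths at which $x$ and $y$ share a disc, we have
$$
\log_p\mathcal F=\int_0^\infty\sum_{B\text{ of depth }t}w(B)\,dt,
$$
where
$$
w(B)=\frac12\sum_j\bigl\{m_j(S_B)c_j+c_jc_{j+1}-c_j(c_j-1)\bigr\}=\sum_jc_j+Q_{S_B}(c).
$$

Let $Z_j$ consist of the $\lambda_i$ and the roots of $f_1,\ldots,f_{j-1}$. For a root $\theta$ of $f_j$, put $\delta(\theta)=\max_{x\in Z_j}v_p(\theta-x)$. For $B$ of depth $t$, let $a(B)$ be the number of roots $\theta\in B$, of any of the $f_j$, with $\delta(\theta)\geq t$. Put $\eta=1/(2n^2)$. We claim that
\begin{equation}\label{eq-disc}
w(B)\leq\begin{cases}a(B)+E(S_B)&\text{if }|S_B|\geq2,\\ (1-\eta)a(B)&\text{if }|S_B|\leq1.\end{cases}
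\end{equation}
We may assume $c\neq0$. If $S_B$ is not empty, then $a(B)=\sum c_j\leq n^2$, which gives the first case. If $|S_B|=1$, all $m_j(S_B)$ are at most $1$ and $\sum(c_j-c_{j-1})^2\geq2$, so $w(B)\leq a(B)-1/2$. If $S_B$ is empty, let $j_0$ be the first index with $c_{j_0}\neq0$. Then $a(B)=\sum_{j>j_0}c_j$ and
$$
\sum(c_j-c_{j-1})^2\geq\sum|c_j-c_{j-1}|\geq2c_{j_0},
$$
so $w(B)\leq a(B)/2$. This proves~(\ref{eq-disc}).

Write $v=v_p(\Delta)$. Discs of depth greater than $v$ have $|S_B|\leq1$. Integrating~(\ref{eq-disc}) over $t$, we obtain
$$
\mathcal F\leq\prod_S|q_S|_p^{-E(S)}\prod_\theta p^{\,\delta(\theta)-\eta(\delta(\theta)-v)^+},
$$
where $\theta$ runs over all the roots.

We integrate the last product over $\xi_{n-1}$, then over $\xi_{n-2}$, and so on. When we reach $\xi_j$, the set $Z_j$ is fixed, and the integral splits over the fields of which $F_j$ is the product. Consider one such field $F$, of degree $e$. Since $Z_j$ is Galois-stable, the $e$ conjugates of $\xi\in F$ have the same value of $\delta$. This value lies in $N^{-1}\Zz$, where $N=(n^2)!$. The set where $\delta\geq t$ is covered by at most $|Z_j|$ cosets of $\{\xi\in F\mid v_p(\xi)\geq t\}$. This lattice has measure at most $p^{-et}$, by the ultrametric inequality applied to the determinant. So the integral over $F$ is
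$$
\ll\sum_{t\in N^{-1}\Zz,\ t\geq0}p^{-\eta e(t-v)^+}\ll1+v .
$$
There are at most $n^2$ fields in all, and the proposition follows.
\end{proof}

\section{Singular series for matrices with a given spectrum}\label{sec-series}

Let $R(\la)$ be the number of symmetric integer matrices of size $n$ having $\lambda_i$ as an eigenvalue of multiplicity $n_i$ for each $i$. The aim of this section is the following bound.

\begin{proposition}\label{pr-pointwise}
For all tuples $\la$ of distinct integers, we have
$$
R(\la)\ll\tau(\Delta)^C(\log2\Delta)^{r}\prod_{i<k}|\lambda_i-\lambda_k|^{n_k(n_i-1)/2}\prod_Sq_S^{E(S)} .
$$
\end{proposition}

We begin by recalling the mass formula. A non-degenerate symmetric bilinear form on a $\Qq_p$-vector space defines a Haar measure, for which a lattice with Gram matrix $\Gamma$ has measure $|\det\Gamma|_p^{1/2}$. For a quadratic space $W$ over $\Qq_p$, we apply this to the form $\kappa(x,y)=-\frac12\Tr(xy)$ on $\mathfrak{so}(W)$. We denote by $\vol$ one half of the resulting Haar measure on $O(W)$.

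The theorem of Minkowski and Siegel (see~\cite[Ch.~IV]{weil}) says that a positive definite lattice $\Lambda$ of rank $m$ satisfies
\begin{equation}\label{eq-siegel}
\sum_{\Lambda'}\frac1{|O(\Lambda')|}=\gamma_m\prod_p\vol(O(\Lambda_p))^{-1}.
\end{equation}
Here $\Lambda'$ runs over the classes in the genus of $\Lambda$, the constant $\gamma_m>0$ depends only on $m$, and the primes are taken in increasing order. Equivalently, the quotient of the finite adelic orthogonal group by the rational one has volume $\gamma_m$.

We also use the following standard local densities for odd $p$ (see, e.g.,~\cite{gy}). If $U$ is a unimodular $\Zz_p$-lattice of rank $m$ and determinant $d$, then
\begin{equation}\label{eq-unram}
\vol(O(U))=\begin{cases}1-\bigl(\frac{-d}p\bigr)p^{-1}&\text{if }m=2,\\ 1+O(p^{-2})&\text{otherwise.}\end{cases}
\end{equation}
Write $T(b)$ for a lattice $T$ with its form multiplied by $b$. If $U$ and $T$ are unimodular of ranks $m\geq0$ and $g\geq0$, with $1\leq m+g\leq n$, then
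\begin{equation}\label{eq-ram}
\vol(O(U\perp T(p)))\asymp p^{-mg/2}.
\end{equation}

For a lattice $L$ in the genus of $\Zz^n$, let $R_L(\la)$ be the number of self-adjoint endomorphisms of $L$ with the prescribed spectrum. Put
$$
R^*(\la)=\sum_L\frac{R_L(\la)}{|O(L)|},
$$
the sum being over the classes in the genus. Then $R(\la)\ll R^*(\la)$. Moreover $R^*(\la)$ is the number of isomorphism classes of pairs $(L,A)$, each weighted by the inverse of its number of automorphisms.

A pair $(L,A)$ determines the tuple $\Vv=(V_1,\ldots,V_r)$ of rational eigenspaces of $A$. These are positive definite quadratic spaces of dimensions $n_i$, with orthogonal sum isometric to $\Qq^n$. Given such a tuple, let $G=\prod O(V_i)$, and let $A$ act on $V_i$ by $\lambda_i$. Let $\mathcal L_p$ be the set of $A$-stable lattices in $\bigoplus V_i\otimes\Qq_p$ which are isometric to $\Zz_p^n$. Define
$$
\sigma_p(\la,\Vv)=\sum_{L\in G(\Qq_p)\backslash\mathcal L_p}\vol(G_L)^{-1},
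$$
where $G_L$ is the stabilizer of $L$.

The classes of pairs with eigenspaces $\Vv$ are the $G(\Qq)$-orbits of lattices whose localizations lie in the sets $\mathcal L_p$. We group them into adelic orbits and apply the adelic form of~(\ref{eq-siegel}) to each factor of $G$. This gives
\begin{equation}\label{eq-mass}
R^*(\la)=\gamma_{n_1}\cdots\gamma_{n_r}\sum_{\Vv}\prod_p\sigma_p(\la,\Vv),
\end{equation}
where $\Vv$ runs over isometry classes of tuples. These Euler products are our singular series.

\begin{lemma}\label{lm-factor}
For every prime $p$ and every $\Vv$, we have
$$
\sigma_p(\la,\Vv)\ll\mathcal I_p(\la)\prod_{i<k}|\lambda_i-\lambda_k|_p^{-n_k(n_i-1)/2},
$$
where $\mathcal I_p(\la)$ is formed with the degrees $e_j=\sum_i\min(n_i,j)-j$.
\end{lemma}

Note that $e_j\geq1$ for $1\leq j\leq n-1$, because $r\geq2$. We first show how the lemma gives the proposition.

\begin{proof}[Proof of Proposition~\ref{pr-pointwise}]
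If $p\nmid2\Delta$, the projections onto the eigenspaces belong to $\Zz_p[A]$. Every $L\in\mathcal L_p$ is then an orthogonal sum of unimodular lattices $U_i\subset V_i\otimes\Qq_p$. So either $\mathcal L_p$ is empty, or it is a single orbit and $\sigma_p=\prod\vol(O(U_i))^{-1}$.

It follows that, if $\Vv$ contributes to~(\ref{eq-mass}), each $V_i$ has unit determinant (modulo squares) and trivial Hasse invariant at all $p\nmid2\Delta$. By the Hasse--Minkowski theorem, there are at most $4^{r\omega(2\Delta)}$ such tuples. For each of them, (\ref{eq-unram}) and~(\ref{eq-ram}) give
$$
\prod_{p\nmid2\Delta}\sigma_p\ll C^{\omega(\Delta)}\prod_{n_i=2}L(1,\chi_i)\ll C^{\omega(\Delta)}(\log2\Delta)^r,
$$
where $\chi_i$ is the character of the imaginary quadratic field $\Qq(\sqrt{-\det V_i})$. For $p\mid2\Delta$ we use Lemma~\ref{lm-factor} and Proposition~\ref{pr-integral}, and we conclude by the product formula.
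\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-factor}]
Let $Y$ be the variety over $\Qq$ of tuples $y=(P_1,\ldots,P_r)$ of mutually orthogonal symmetric idempotent matrices of ranks $n_1,\ldots,n_r$. It is geometrically homogeneous under $SO_n$, hence smooth and geometrically irreducible. Its dimension is
$$
M=\sum_{i<k}n_in_k=\sum_{j=1}^{n-1}e_j .
$$
The tangent space at $y$ is the orthogonal complement in $\mathfrak{so}_n$ of the Lie algebra of the stabilizer. So $\kappa$ defines invariant measures $\mu_p$ on $Y(\Qq_p)$ and $\mu_\infty$ on $Y(\Rr)$, which do not depend on $\la$. Put $A(y)=\sum\lambda_iP_i$, and let $\Omega_p\subset Y(\Qq_p)$ be the set where $A(y)$ has entries in $\Zz_p$.

Identify $\bigoplus V_i$ with $\Qq^n$, so that $\Vv$ defines a point $y_0\in Y(\Qq)$. For $g\in O_n(\Qq_p)$, the lattice $L=g^{-1}\Zz_p^n$ lies in $\mathcal L_p$ if and only if $gy_0\in\Omega_p$. In this way, distinct $G(\Qq_p)$-orbits in $\mathcal L_p$ give distinct $O_n(\Zz_p)$-orbits in $\Omega_p$. The orbit attached to $L$ has measure $2^{1-r}\vol(O_n(\Zz_p))/\vol(G_L)$. Therefore
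\begin{equation}\label{eq-omega}
\sigma_p(\la,\Vv)\ll\mu_p(\Omega_p).
\end{equation}

Let $A_j$ be the upper left block of $A(y)$ of size $n-j$. Since $A_j-\lambda_i$ has rank at most $n-n_i$, we can write
$$
\det(z-A_j)=f_j(z)\prod_i(z-\lambda_i)^{(n_i-j)^+},
$$
with $f_j$ monic of degree $e_j$, and $f_0=1$. This defines a morphism $\Phi=(f_1,\ldots,f_{n-1})$ from $Y$ to affine space of dimension $M$. Let $J$ be the square of the Jacobian determinant of $\Phi$ in a basis of the tangent space, divided by the Gram determinant of $\kappa$ in that basis. It is a regular function on $Y$, defined over $\Qq$. We claim that
\begin{equation}\label{eq-jac}
J=\pm\rho_\pi\,\Psi\circ\Phi,
\end{equation}
where $\rho_\pi>0$ is a rational number depending only on $\pi$, and
$$
\Psi=\prod_{i<k}(\lambda_i-\lambda_k)^{n_k(n_i-1)}\prod_if_{n_i}(\lambda_i)\prod_{j=1}^{n-2}\res(f_j,f_{j+1}).
$$

This can be checked over $\Rr$, where it is the Dixon--Anderson computation. Let $B$ be uniformly distributed in an orthogonal conjugacy class of real symmetric matrices of size $m$. Suppose it has $s\geq2$ distinct eigenvalues $\theta$, with multiplicities $m_\theta$, and put $g(z)=\prod(z-\theta)$. Let $B'$ be the upper left block of size $m-1$. By Cramer's rule,
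$$
\frac{\det(z-B')}{\det(z-B)}=\sum_\theta\frac{w_\theta}{z-\theta}=\frac{f(z)}{g(z)},
$$
where $w_\theta$ is the squared length of the projection of the last basis vector on the $\theta$-eigenspace, and $f$ is monic of degree $s-1$.

The vector $(w_\theta)$ has the Dirichlet distribution on the simplex, with density proportional to $\prod w_\theta^{m_\theta/2-1}$. We have $w_\theta=f(\theta)/g'(\theta)$, and Vandermonde's determinant gives $dw=\prod|g'(\theta)|^{-1/2}df$. So, up to a constant depending only on the multiplicities, the law of $f$ is
\begin{equation}\label{eq-step}
\prod_\theta|f(\theta)|^{m_\theta/2-1}|g'(\theta)|^{(1-m_\theta)/2}\,df .
\end{equation}

When all $w_\theta$ are positive, the roots of $f$ strictly interlace the $\theta$. The matrices $B$ with this $f$ form one orbit under $O_{m-1}(\Rr)$, and their conditional law is the invariant one. The equivariant map $B\mapsto B'$ is a covering of degree $2^{s-1}$ from this orbit onto the conjugacy class of $B'$. Indeed, the last diagonal entry is determined by the trace, and the rest of the last column is determined up to the signs of its components along the $s-1$ eigenlines of $B'$ attached to the roots of $f$.

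We may therefore iterate. On a dense open subset of $Y(\Rr)$, the map $\Phi$ is a local diffeomorphism, and $\mu_\infty$ is the pull-back of the product of the $n-1$ measures~(\ref{eq-step}), times a constant depending only on $\pi$.

In the step from $A_{j-1}$ to $A_j$, we have $f=f_j$ and $g=\ell_jf_{j-1}$, where $\ell_j=\prod_{n_i\geq j}(z-\lambda_i)$. The roots of $f_{j-1}$ are simple eigenvalues, and $\lambda_i$ has multiplicity $n_i-j+1$. The density in~(\ref{eq-step}) is thus
$$
|\res(f_{j-1},f_j)|^{-1/2}\prod_{n_i\geq j}|f_j(\lambda_i)|^{(n_i-j-1)/2}\,|f_{j-1}(\lambda_i)\ell_j'(\lambda_i)|^{-(n_i-j)/2}.
$$
In the product over $j$, the powers of $f_j(\lambda_i)$ cancel except for $j=n_i$, where the exponent is $-1/2$. For $i<k$, the exponent of $|\lambda_i-\lambda_k|$ is
$$
-\frac12\sum_{j=1}^{n_k}(n_i+n_k-2j)=-\frac{n_k(n_i-1)}2 .
$$
So the product is $|\Psi|^{-1/2}$. This proves~(\ref{eq-jac}), with a real constant depending only on $\pi$, on a non-empty open subset of $Y(\Rr)$. Such a set is Zariski-dense, so the identity holds on $Y$. The constant is rational because $J$ and $\Psi\circ\Phi$ are defined over $\Qq$.

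We return to $\Qq_p$. Outside the null set where $J=0$, the map $\Phi$ is \'etale, and by B\'ezout's theorem its fibers there have $O(1)$ points. It maps $\Omega_p$ into $\Zz_p^M$, and $|\rho_\pi|_p\asymp1$. The change of variable formula gives
$$
\mu_p(\Omega_p)\ll\int_{\Zz_p^M}|\Psi|_p^{-1/2}\,df_1\cdots df_{n-1}.
$$
Together with~(\ref{eq-omega}), this is the lemma.
\end{proof}

\begin{remark}
If the $n_i$ are distinct, then $E(S)=0$ for all $S$, and Proposition~\ref{pr-pointwise} gives at once $N_\pi(H)\ll H^{r+D(\pi)+\eps}$. At the other extreme, take $\pi=(1,\ldots,1)$. For any partition $\pi'$ of $n$, the choice $c_j=\sum_i(n_i'-j)^+$ shows that $E([n])\geq D(\pi')$, which can be close to $n^2/4$. The corresponding coincidence modulo $p$ has probability only $p^{1-n}$. So our local bounds cannot simply be averaged prime by prime, and the sizes of the $\lambda_i$ must be used as well.
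\end{remark}

\section{Averages over the spectrum}\label{sec-average}

We now prove the upper bounds in Theorem~\ref{th-stair}. We measure the distance from $\pi$ to a staircase by the integers
$$
\varphi_j=\nu_j-(h-j)^+ .
$$
Thus $r=h-1+\varphi_1$. The partition $\pi$ is a staircase exactly when $\varphi_1\in\{2,3\}$, $\varphi_j\in\{0,1\}$ for $2\leq j\leq h$, and $\nu_j=0$ for $j>h$.

Counting the cells of the Young diagram by rows and by columns gives
$$
2D(\pi)=\binom n2-\sum_j\Bigl\{\binom{\nu_j}2+(j-1)\nu_j\Bigr\}.
$$
The term in braces is equal to $\binom{\varphi_j}2+(h-1)\nu_j-\binom{h-j+1}2$ if $j\leq h$, and to $\binom{\varphi_j}2+(h-1)\nu_j+(j-h)\nu_j$ if $j>h$. Comparing with~(\ref{eq-an}), we find
\begin{equation}\label{eq-identity}
D(\pi)+\frac12\sum_{j\geq1}\binom{\varphi_j}2+\frac12\sum_{j>h}(j-h)\nu_j=a_n-h-\frac12 .
\end{equation}
We have $u-\frac12\binom u2=\frac32$ for $u=2$ and $u=3$. Hence, if $\varphi_1\in\{2,3\}$, then
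\begin{equation}\label{eq-identity2}
r+D(\pi)+\frac12\sum_{j\geq2}\binom{\varphi_j}2=a_n-\frac12\sum_{j>h}(j-h)\nu_j .
\end{equation}
In particular, $r+D(\pi)=a_n$ for every staircase.

Define intervals $I_j\subset[r]$ by
$$
I_j=\begin{cases}\{i\in[r]\mid h-j<i\leq\nu_j\}&\text{if }\varphi_j\geq0,\\ \{i\in[r]\mid \nu_j<i\leq h-j+1\}&\text{if }\varphi_j<0.\end{cases}
$$
In the first case $|I_j|=\varphi_j$. In the second, $|I_j|\leq1-\varphi_j$, with equality if $r\geq h$. So we always have $\binom{|I_j|}2\leq\binom{\varphi_j}2$.

We need two lemmas. The first bounds $E(S)$ by simpler functions of $S$.

\begin{lemma}\label{lm-pairs}
Let $S\subset[r]$ with $|S|\geq2$, and put $s_j=|S\cap I_j|$. Then
\begin{equation}\label{eq-pairs1}
E(S)\leq\frac12\sum_{j\geq1}\binom{s_j}2 .
\end{equation}
If $\varphi_1\geq2$ and $\alpha=\min(1/4,1/\varphi_1)$, then also
\begin{equation}\label{eq-pairs2}
E(S)\leq\frac12\sum_{j\geq2}\binom{s_j}2+\Bigl(\frac12-2\alpha\Bigr)\binom{s_1}2+\alpha s_1(|S|-2).
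\end{equation}
\end{lemma}

The second shows that the last term in~(\ref{eq-pairs2}) costs only logarithms on average. For $i\in[r]$, put
$$
W_i=\prod_{S\ni i}q_S^{|S|-2}.
$$

\begin{lemma}\label{lm-mean}
For $X\geq2$ and $i\in[r]$, we have
$$
\sideset{}{^*}\sum_{\la\in[-X,X]^r}W_i\ll X^r(\log X)^C .
$$
\end{lemma}

We deduce the upper bounds before proving these lemmas.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th-stair}]
The eigenvalues of a matrix of height at most $H$ lie in $[-X,X]$, where $X=nH$. So we must sum the bound of Proposition~\ref{pr-pointwise} over $\la\in[-X,X]^r$. The product over $i<k$ in that bound is $\ll X^{D(\pi)}$. By~(\ref{eq-qs}), we have
\begin{equation}\label{eq-size}
\prod_Sq_S^{\binom{s_j}2}=\prod_{\substack{i<k\\ i,k\in I_j}}|\lambda_i-\lambda_k|\ll X^{\binom{\varphi_j}2},
\qquad
\prod_Sq_S^{s_1(|S|-2)}=\prod_{i\in I_1}W_i .
\end{equation}

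Suppose first that $\varphi_1\leq1$, so that $r\leq h$. By~(\ref{eq-pairs1}), (\ref{eq-size}) and~(\ref{eq-identity}), we have $R(\la)\ll X^{a_n-h-1/2+\eps}$. Hence $N_\pi(H)\ll X^{a_n-1/2+\eps}$.

Suppose next that $\varphi_1\geq4$, so that $\alpha=1/\varphi_1$ and $2\alpha\binom{\varphi_1}2=\varphi_1-1=r-h$. Using~(\ref{eq-pairs2}) in the same way, we get
$$
R(\la)\ll X^{a_n-r-1/2+\eps}\prod_{i\in I_1}W_i^{1/\varphi_1}.
$$
H\"older's inequality and Lemma~\ref{lm-mean} give again $N_\pi(H)\ll X^{a_n-1/2+\eps}$.

There remains the case $\varphi_1\in\{2,3\}$, where $\alpha=1/4$. Now (\ref{eq-pairs2}), (\ref{eq-size}) and~(\ref{eq-identity2}) give
\begin{equation}\label{eq-critical}
R(\la)\ll X^{a_n-r-\frac12\sum_{j>h}(j-h)\nu_j}(\log X)^r\,\tau(\Delta)^C\prod_{i\in I_1}W_i^{1/4}.
\end{equation}
The last product has at most three factors. By H\"older's inequality and the usual bounds for moments of the divisor function, the mean of $\tau(\Delta)^{4C}$ is at most a power of $\log X$. Another application of H\"older's inequality therefore gives
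$$
N_\pi(H)\ll X^{a_n-\frac12\sum_{j>h}(j-h)\nu_j}(\log X)^C .
$$
This settles the staircases, and also the case where $\nu_{h+1}>0$.

Finally, suppose that $\varphi_1\in\{2,3\}$ and $\varphi_j\notin\{0,1\}$ for some $j\geq2$. Then $I_j$ contains two distinct indices $i$ and $k$. So the right-hand side of~(\ref{eq-pairs2}) includes the term $\frac12\mathbf 1_{\{i,k\}\subset S}$. The inequality remains true when this term is replaced by
$$
\tfrac14\mathbf 1_{\{i,k\}\subset S}+\tfrac14(|S|-2)\mathbf 1_{i\in S}.
$$
Indeed, for $|S|\geq3$ the new term is at least as large as the old one, while for $|S|=2$ we have $E(S)=0$ and all terms are non-negative. The effect is to multiply the right-hand side of~(\ref{eq-critical}) by $X^{-1/4}W_i^{1/4}$. There are now at most four factors $W^{1/4}$, and $\tau(\Delta)^C\ll X^\eps$. We conclude that $N_\pi(H)\ll X^{a_n-1/4+\eps}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-pairs}]
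For $x\in\Zz$, write $S(x)=|\{i\in S\mid i\leq x\}|$, so that $\nu_j(S)=S(\nu_j)$. We apply Lemma~\ref{lm-dual} with
$$
y_j=\begin{cases}S(h-j)&\text{if }\varphi_j\geq0,\\ S(h-j+1)-1&\text{if }\varphi_j<0.\end{cases}
$$
This sequence vanishes for $j\geq h$. In both cases $S(h-j+1)-1\leq y_j\leq S(h-j)$, so $y_j-y_{j+1}\leq1$. The difference $\nu_j(S)-y_j$ is $s_j$ in the first case and $1-s_j$ in the second. This proves~(\ref{eq-pairs1}).

Assume now $\varphi_1\geq2$, so that $I_1=\{h,\ldots,r\}$. If $S\not\subset I_1$, then $|S|-2\geq s_1-1$, and~(\ref{eq-pairs2}) follows from~(\ref{eq-pairs1}).

If $S\subset I_1$, we take instead $y_1=1$ and $y_j=0$ for $j\geq2$. For $j\geq2$, we have $\nu_j(S)=s_j$, both numbers being zero when $\varphi_j<0$. Hence
$$
E(S)\leq\frac12\sum_{j\geq2}\binom{s_j}2+\frac12\binom{s_1}2-\frac{s_1-1}2 .
$$
Here $s_1=|S|\geq2$, and the last two terms of~(\ref{eq-pairs2}) add up to $\frac12\binom{s_1}2-\alpha s_1$. Since $\alpha s_1\leq s_1/4\leq(s_1-1)/2$, the result follows.
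\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-mean}]
Put $x_k=|\lambda_k-\lambda_i|$ for $k\neq i$. Comparing valuations shows that $\lcm(x_k)=\prod_{S\ni i}q_S$. By~(\ref{eq-qs}), it follows that $W_i=\prod x_k/\lcm(x_k)$. Each tuple $(x_k)$ arises from $O(X)$ tuples $\la$, and $\prod x_k\ll X^{r-1}$. So the sum is
$$
\ll X^r\sum_{1\leq x_k\leq2X}\frac1{\lcm(x_k)}\leq X^r\sum_{m\leq(2X)^{r}}\frac{\tau(m)^{r-1}}m\ll X^r(\log X)^C .
$$
\end{proof}

\section{Construction of matrices with given multiplicities}\label{sec-lower}

A staircase has $\nu_1>\nu_2$, hence $n_r=1$, and it satisfies $r+D(\pi)=a_n$. So the next result completes the proof of Theorem~\ref{th-stair}.

\begin{proposition}\label{pr-lower}
If $r\geq2$ and $n_r=1$, then for all large $H$ we have
$$
N_\pi(H)\gg H^{r+D(\pi)}(\log H)^{-C}.
$$
\end{proposition}

We will exhibit one large term in~(\ref{eq-mass}). First we deal with the prime $2$. Over $\Qq_2$, there are finitely many isometry classes of tuples $(V_i)$ with orthogonal sum isometric to $\Qq_2^n$. In each, fix a lattice isometric to $\Zz_2^n$. Choose $e\geq1$ such that these lattices are stable under $2^e$ times the projections onto the $V_i$. Then
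\begin{equation}\label{eq-two}
\sigma_2(\la,\Vv)\gg1\qquad\text{for all $\Vv$, if }\la\in(2^e\Zz)^r .
\end{equation}

For $i<k$, let $b_{ik}=b_{ki}$ be the product of the odd primes $p$ such that $p\mid\lambda_i-\lambda_k$ and $p^2\nmid\Delta$. These integers are squarefree and pairwise coprime. Put $g_{ik}=g_{ki}=\min(n_k,n_i-1)$. Whether $n_i>n_k$ or $n_i=n_k$, we have
\begin{equation}\label{eq-g}
g_{ik}(n_i+n_k-g_{ik}-1)=n_k(n_i-1).
\end{equation}
Let
$$
d_i=2^{\epsilon_i}\prod_{k\neq i}b_{ik}^{g_{ik}} .
$$
Here, for $i<r$, we take $\epsilon_i=1$ if $n_i=2$ and $\epsilon_i=0$ otherwise, and $\epsilon_r\in\{0,1\}$ is chosen so that $\sum\epsilon_i$ is even. Then $d_1\cdots d_r$ is a square. Let $\chi_i$ be the character of $\Qq(\sqrt{-d_i})$.

\begin{lemma}\label{lm-glue}
For $\la\in(2^e\Zz)^r$ with distinct entries, we have
$$
R^*(\la)\gg C^{-\omega(\Delta)}\prod_{n_i=2}L(1,\chi_i)\prod_{i<k}b_{ik}^{\,n_k(n_i-1)/2}.
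$$
\end{lemma}

\begin{proof}
For each odd $p$ and each $l\in[r]$, we choose a $\Zz_p$-lattice $\Lambda_l$ of rank $n_l$ and determinant $d_l$. If $p\mid b_{ik}$ with $i<k$, we put $g=g_{ik}$ and take
$$
\Lambda_i=U_i\perp T(-p),\qquad\Lambda_k=U_k\perp T(p),
$$
where $T$, $U_i$, $U_k$ are unimodular of ranks $g$, $n_i-g$, $n_k-g$. The determinant $d_k$ is obtained by adjusting $T$ or $U_k$. The determinant $d_i$ is then obtained by adjusting $U_i$, whose rank is positive. In all other cases, $\Lambda_l$ is unimodular.

There is a positive definite rational space $V_l$ of determinant $d_l$ whose completion at each odd $p$ is $\Lambda_l\otimes\Qq_p$. This is clear if $n_l=1$. For $n_l\geq2$ we use the existence theorem for rational quadratic forms~\cite[Ch.~IV, Prop.~6 and~7]{serre}: local spaces with a common dimension and a common rational determinant come from a rational space if their Hasse invariants are almost all $1$ and have product $1$. We choose the invariant at $2$ to make the product equal to $1$. Both values are available, because either $n_l\geq3$, or $n_l=2$ and $-d_l$ is not a square in $\Qq_2$.

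Next we build an $A$-stable unimodular lattice $L$ in $\bigoplus V_l\otimes\Qq_p$ for each odd $p$. If $p$ divides no $b_{ik}$, we take $L=\bigoplus\Lambda_l$. If $p\mid b_{ik}$, we glue the two copies of $T$:
$$
L=\bigoplus_l\Lambda_l+\{p^{-1}(t,t)\mid t\in T\},
$$
where $(t,t)\in T(-p)\perp T(p)$. This lattice is integral, and it contains $\bigoplus\Lambda_l$ with index $p^g$, so it is unimodular. It is $A$-stable because $\lambda_i\equiv\lambda_k\pmod p$.

The space $\bigoplus V_l$ is thus positive definite, with square determinant and trivial Hasse invariant at every odd prime. By the product formula, it is isometric to $\Qq^n$. So $\Vv=(V_l)$ occurs in~(\ref{eq-mass}), and the lattices $L$ just built belong to $\mathcal L_p$.

Let $p\mid b_{ik}$. We have $L\cap(V_l\otimes\Qq_p)=\Lambda_l$ for every $l$, so $G_L\subset\prod O(\Lambda_l)$. Two elements of $O(T)\subset O(\Lambda_k)$ with different reductions modulo $p$ send $L$ to different lattices. Reduction is surjective by Hensel's lemma, so the index of $G_L$ is at least $|O(T/pT)|\gg p^{g(g-1)/2}$. By~(\ref{eq-ram}) and~(\ref{eq-g}), we get
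$$
\sigma_p(\la,\Vv)\gg p^{\{g(g-1)+g(n_i-g)+g(n_k-g)\}/2}=p^{\,n_k(n_i-1)/2}.
$$

At the other odd primes, $\sigma_p\geq\prod_l\vol(O(\Lambda_l))^{-1}$. By~(\ref{eq-unram}), the product of these factors is $\gg C^{-\omega(\Delta)}\prod_{n_i=2}L(1,\chi_i)$. Together with~(\ref{eq-two}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-lower}]
Let $X$ be large. Choose $\la$ uniformly at random among the $\asymp X^r$ tuples in $(2^e\Zz)^r$ such that
$$
\frac{(2i-1)X}{2r}\leq\lambda_i\leq\frac{iX}{r}\qquad(1\leq i\leq r).
$$
All differences $|\lambda_i-\lambda_k|$ with $i\neq k$ are then $\asymp X$. A given difference is divisible by $p^t$ with probability $O(p^{-t})$. Two given differences are both divisible by $p$ with probability $O(p^{-2})$. It follows that $\log(\Delta/\prod_{i<k} b_{ik})$ has expectation
$$
\ll1+\sum_p\sum_{t\geq2}\frac{\log p}{p^t}\ll1,
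$$
and that $\omega(\Delta)$ has expectation $\ll\log\log X$. By Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq-good}
b_{ik}\gg X\ \text{ for all }i<k,\qquad\omega(\Delta)\ll\log\log X .
\end{equation}

The characters $\chi_i$ have conductor at most $Q=8X^{r^2}$. By the theorems of Landau--Page and Hecke (see~\cite[Ch.~11]{mv}), all primitive quadratic characters of conductor at most $Q$, with at most one exception, satisfy $L(1,\chi)\gg1/\log Q$. Suppose that $n_i=2$ and $\chi_i$ is the exception. Since $g_{ir}=1$, the integer $b_{ir}$ divides its conductor. Under~(\ref{eq-good}), this leaves $O(X^\eps)$ values for $\lambda_i-\lambda_r$, so we may discard these tuples. Lemma~\ref{lm-glue} now gives
$$
\sideset{}{^*}\sum_{\la\in[1,X]^r}R^*(\la)\gg X^{r+D(\pi)}(\log X)^{-C}.
$$

It remains to pass from the genus to $\Zz^n$. Represent its finitely many classes by lattices $L\subset\Qq^n$, and choose an integer $m\geq1$ with $mL\subset\Zz^n$ and $m\Zz^n\subset L$ for all of them. If $A$ is a self-adjoint endomorphism of $L$ with eigenvalues in $[1,X]$, then $m^2A$ is a symmetric integer matrix of height at most $m^2X$. Each $A$ corresponds to at most $r!$ tuples $\la$. So the sum above is $\ll N_\pi(m^2X)$, and we take $X=H/m^2$.
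\end{proof}

We end with the first few cases of Theorem~\ref{th-stair}.

\begin{example}
(1) For $n=3$, the only staircase is $(1,1,1)$. For $n=4$, the staircases are $(1,1,1,1)$ and $(2,1,1)$. In these sizes, the diagonal matrices already give the right exponent.

(2) For $n=5$, the only staircase is $(2,1,1,1)$. The exponent $11/2$ can be seen heuristically from the matrices
$$
\lambda I+x_1x_1^{\mathsf T}+x_2x_2^{\mathsf T}+x_3x_3^{\mathsf T},
$$
where $x_1$, $x_2$, $x_3\in\Zz^5$ are pairwise orthogonal, of length about $H^{1/2}$. There are about $H^{1+15/2}$ choices of the parameters, and each of the three orthogonality relations should cost a factor $H$.

(3) For $n=8$ and $n=12$, the staircase is again unique: it is $(3,2,1,1,1)$ and $(4,3,2,1,1,1)$ respectively. Thus, apart from a proportion $O(H^{-1/4+\eps})$, the symmetric $12\times12$ integer matrices of height at most $H$ with integer spectrum have exactly six distinct eigenvalues, with these multiplicities.
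\end{example}

\end{document}
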